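\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks,pdftitle={The Limits of Canonical Projectivization}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\BB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
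\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\begin{document}
\title[Limits of canonical projectivization]
{The Limits of Canonical Projectivization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no Chow lemma compatible with smooth base change,
or even with restriction to open subsets of the base. This answers a
question of Rydh. For proper morphisms with base dimension $b$ and
relative dimension $r$, projective models can be chosen locally on the
base if and only if $b=0$, $r=0$, or $b=r=1$. The obstruction occurs in
every characteristic, already for smooth families of rational surfaces
over a curve. It survives if modifications are replaced by alterations,
by covers of any dimension, or by arbitrary birational models. Over a
surface it survives even if the models need only be projective
\'etale-locally. The proof bounds a numerical slope of nef line bundles
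on any fixed local model and shifts that slope by Mordell--Weil
translations. We also give a threefold of Kodaira dimension zero with
an automorphism none of whose powers is regular on a minimal model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By Chow's lemma, a proper morphism of varieties $X\to S$ becomes
projective after a modification of $X$. Several other existence theorems
for modifications have functorial forms: resolution of singularities in
characteristic zero and flattening of proper morphisms can both be made
to commute with smooth base change. When $S$ is a point, Bakhtary
\cite{Bakhtary} has recently made Chow's lemma natural under all
isomorphisms. We show that the corresponding statement over a base is
false, and determine the dimensions in which it fails.

A negative theorem is strongest when the construction it excludes is
required to do very little. We therefore use the following definition.
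The ground field $k$ is algebraically closed, of any characteristic.

\begin{definition}\label{def:rule}
Let $\mathcal C$ be a class of proper surjective morphisms of varieties.
A \emph{rule} on $\mathcal C$ assigns to each $f\colon X\to S$ in
$\mathcal C$ a variety $P(f)$, proper over $S$, and a dominant rational
$S$-map $P(f)\dashrightarrow X$. The rule is \emph{projective} if every
$P(f)\to S$ is projective. It is \emph{local} if, for all members
$f\colon X\to S$ and $f'\colon X'\to S$ of $\mathcal C$ and every
nonempty open $U\subset S$, each $U$-isomorphism $X_U\cong X'_U$ lifts
to a $U$-isomorphism $P(f)_U\cong P(f')_U$.
\end{definition}

A Chow lemma functorial for smooth, \'etale or flat base change would
give a local projective rule. The definition allows much more. The map
to $X$ need not be a morphism or generically finite, the lifts need not
be unique or respect composition, and a morphism that is already
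projective may be changed.

\begin{theorem}[Local Chow lemmas]\label{thm:main}
Let $\mathcal C(b,r)$ be the class of proper surjective morphisms of
varieties $X\to S$ with $\dim S=b$ and $\dim X=b+r$. A local projective
rule on $\mathcal C(b,r)$ exists if and only if
\[
 b=0,\qquad\text{or}\qquad r=0,\qquad\text{or}\qquad b=r=1.
\]
\end{theorem}

In the three listed cases the rule can be taken to give modifications,
and it comes directly from known theorems. The new assertion is
nonexistence. It is not caused by singularities, by failure of flatness,
or by algebraic spaces that are not schemes.

\begin{theorem}[Smooth counterexamples]\label{thm:smooth}
Neither of the following classes admits a local projective rule.
\begin{enumerate}
\item Smooth, Zariski-locally projective families of rational surfaces
over smooth affine curves.
\item Flat, Zariski-locally projective genus-one fibrations of smooth
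threefolds over smooth surfaces.
\end{enumerate}
\end{theorem}

Projectivity is not a local property on the base, so one might ask
only for locally projective models. This does not remove the obstruction.

\begin{theorem}[Locally projective models]\label{thm:etale}
For $b\geq2$ and $r\geq2$, there is no local rule on $\mathcal C(b,r)$
such that every $P(f)\to S$ is projective \'etale-locally on $S$.
\end{theorem}

Over a point, one can try to strengthen natural projectivization in
another way, by asking for a natural minimal model. Our last result
excludes this, even for one automorphism and even after iteration.

\begin{theorem}[Minimal models]\label{thm:minimal}
There are a smooth complex projective threefold $V$ with $\kappa(V)=0$
and an automorphism $\phi$ of $V$ of positive entropy with the following
property. If $M$ is a normal proper variety birational to $V$, with
canonical singularities and $K_M$ nef, then no $\phi^m$ with $m\geq1$
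induces an automorphism of $M$.
\end{theorem}

\subsection{Earlier work and the functoriality question}

Rydh \cite{Rydh} constructs functorial flattenings of proper morphisms.
The Chow lemma that he deduces depends on choices, and he asks how far it
can be made functorial \cite[\S3.3]{Rydh}; see also the discussion in
\cite[\S1.1]{Bakhtary}. Bakhtary obtains naturality under isomorphisms,
first for smooth varieties of dimension at most four in characteristic
zero \cite{BakhtaryFour} and then in all dimensions and characteristics
\cite{Bakhtary}. Both papers leave aside smooth morphisms and field
extensions. Theorem~\ref{thm:main} excludes smooth base change.
Proposition~\ref{prop:fields} observes that field extensions can be
accommodated for smooth input in characteristic zero.

Hironaka's threefold \cite[Appendix~B, Example~3.4.1]{Hartshorne} gives
a locally projective morphism that is not projective. It therefore
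excludes a local projective rule that leaves all projective morphisms
unchanged. It does not exclude a rule that blows up projective morphisms
in anticipation of a later gluing. In fact that morphism has $r=0$,
where a rule exists. We keep Hironaka's idea of gluing two projective
pieces, but use infinitely many gluings of the same pieces, and show
that no fixed preparation of the pieces works for all of them.

Locally our family is the elliptic fibration with infinitely many flops
found by Reid \cite{Reid} and studied by Kawamata \cite{Kawamata}.
Lemma~\ref{lem:kernel} tests it on arcs whose component groups have
unbounded order. Holmes \cite{Holmes} uses this phenomenon to obstruct
N\'eron models over bases of dimension greater than one. Here it is
converted into a bound for nef line bundles on an arbitrary modification.

The equivariant minimal model program is surveyed in \cite{MengZhang}.
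The closest predecessor of Theorem~\ref{thm:minimal} is Lesieutre's
terminal threefold of nonnegative Kodaira dimension with infinitely many
$K$-negative extremal rays \cite[Theorem~7.1]{Lesieutre}. Our example
is a quotient construction in the same spirit. The additional point is
to exclude every minimal model, however it is obtained.

\subsection{The twisting mechanism}

We start from a smooth projective family $X\to S$ of rational elliptic
surfaces over a curve. On the generic surface all elliptic fibers are
irreducible. Over two points $0,1\in S$, one fiber breaks into two
curves $R$ and $R'$. If $F$ is the fiber class, a divisor class $L$ with
$L\cdot F>0$ has a \emph{slope}
\[
 \mu(L)=\frac{L\cdot R}{L\cdot F}.
\]
A translation $g$ of the generic surface increases every slope by one.
Gluing a neighborhood of the surface over $0$ to a neighborhood of the
surface over $1$ by $g^n$ gives a smooth proper family $X_n\to S$.
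All these families have the same two local pieces, and the slopes of a
class on $X_n$, measured in the two pieces, differ by $n$.

On $X$ itself, a nef class has slope in $[0,1]$. Blowing up enlarges the
range of slopes of pushforwards of nef classes. The main step is to show
that this range stays bounded on any one local model. A local rule
uses the same two local models for every $n$, so it fails as soon as
$|n|$ exceeds the sum of the two bounds.

Section~\ref{sec:family} constructs the families, and
Section~\ref{sec:slopes} proves the bound. Section~\ref{sec:rules}
deduces the nonexistence statements. Section~\ref{sec:positive} treats
the dimensions in which a rule exists. Section~\ref{sec:minimal} proves
Theorem~\ref{thm:minimal} and can be read independently.

\subsection{Conventions}

Varieties are integral, separated and of finite type over the ground
field. A modification is a proper birational morphism of integral
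schemes. A morphism is projective if it is proper and admits a relatively
ample line bundle. We write line bundles additively in numerical
formulas. Intersection numbers on proper schemes over a field are
defined by Euler characteristics, as in \cite{Kleiman}, and are invariant
under field extension. We use two further results of that paper, valid
for any proper scheme over an algebraically closed field: curves span a
finite-dimensional $\QQ$-vector space modulo numerical equivalence, and
the top self-intersection of a nef line bundle is nonnegative.

\section{Twisted families of rational surfaces}\label{sec:family}

Let $\Lambda$ be the unimodular lattice with orthogonal basis
$H,E_1,\ldots,E_9$, where $H^2=1$ and $E_j^2=-1$. It is the Picard group
of the blowup of $\PP^2$ in nine disjoint sections, over any field or
discrete valuation ring. This identification is compatible with base
change. Put
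\[
 F=3H-E_1-\cdots-E_9,\qquad R=H-E_1-E_2-E_3.
\]
Then $F^2=F\cdot R=0$.

We will use the local structure of a node \cite[\S2.23]{deJong}. For a
flat family of curves over a complete noetherian local ring $B$ with
algebraically closed residue field, the completed local ring at an
ordinary node of the closed fiber has the form
\begin{equation}\label{eq:node}
 B[[x,y]]/(xy-u),\qquad u\in\m_B.
\end{equation}
If $B$ and the total space are regular, then $u\notin\m_B^2$.

\subsection{A family of cubic pencils}

\begin{lemma}\label{lem:pencil}
There are an open $S^+\subset\Aff^1$ containing $0$ and $1$, a blowup
$X$ of $\PP^2_{S^+}$ in nine disjoint sections, and a flat
$S^+$-morphism $h\colon X\to S^+\times\PP^1$ whose fibers are plane
cubics of class $F$, with the following properties.
\begin{enumerate}
\item For every $s\in S^+$, the generic fiber of $X_s\to\PP^1$ is smooth.
\item Over the generic point of $S^+$, every geometric fiber of $h$
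is integral.
\item For $s=0$ and $s=1$, some fiber of $X_s\to\PP^1$ consists of two
smooth rational curves meeting transversally at two points, and one of
them has class $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the nodal cubic defined by $G_0=xyz-x^3+y^3$. Its smooth
locus is parameterized by $t\mapsto(t:t^2:1-t^3)$, $t\ne0$.
Substitution in a linear form shows that the parameters of three
distinct collinear smooth points have product $1$. Substitution in a
cubic form gives a polynomial $c_9t^9+\cdots+c_0$ with $c_9=-c_0$.
The kernel is spanned by $G_0$, so by a dimension count every such
polynomial occurs. Thus $\prod_{j=1}^9(t-p_j)$ comes from a cubic form
exactly when $p_1\cdots p_9=1$.

Choose a general smooth conic $Q$, meeting $N$ in distinct smooth points
with parameters $a_4,\ldots,a_9$. Then choose a general line $\ell$.
It is transverse to $Q$ and meets $N$ in three further distinct smooth
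points $a_1,a_2,a_3$, none on a chord joining two of $a_4,\ldots,a_9$.
The only collinear triple among the nine points is therefore
$\{a_1,a_2,a_3\}$. We have $a_1a_2a_3=a_1\cdots a_9=1$. Set
\[
 w(s)=1+s(s-1),\qquad p_1=a_1w(s),\qquad p_4=a_4w(s)^{-1},
\]
and $p_j=a_j$ for the other indices. Let $S^+$ be the open where
$w(s)\ne0$ and the $p_j$ are distinct. Choose a cubic form $G_1$ with
coefficients in $\OO(S^+)$ that restricts to $\prod_j(t-p_j)$. It does
not vanish at the node, so $G_0=G_1=0$ is exactly the union of the nine
sections. Their blowup is
\[
 X=\{\lambda_0G_0+\lambda_1G_1=0\}\subset S^+\times\PP^2\times\PP^1,
\]
and we let $h$ be the projection to $S^+\times\PP^1$.

On each smooth surface $X_s$, the curve $N$ is a fiber. In
\eqref{eq:node} at its node, $u$ is a uniformizer of the base, so the
node is smoothed. This proves (1).

At the generic point of $S^+$, no three of the $p_j$ are collinear.
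Indeed $p_1p_2p_3=w(s)\ne1$, and the other triples are already
noncollinear at $s=0$. A nonintegral cubic is the sum of a line and a
conic. By B\'ezout's theorem the conic contains at most six points of
$N$, so if the cubic belonged to the pencil, the line would contain
three of the $p_j$. This proves (2).

For $s=0,1$ we have $p_j=a_j$ for all $j$. The cubic $\ell+Q$ then
belongs to the pencil, and the strict transform of $\ell$ has class
$R$. This proves (3).
\end{proof}

\subsection{A translation and the glued families}\label{sec:gluing}

Put $K=k(s)$. The class $R$ is not effective on $X_K$, but intersection
with it is still defined. It detects the following translation.

\begin{lemma}\label{lem:translation}
There is an automorphism $g$ of $X_K$ over $\PP^1_K$ such that, for all
$L\in\Lambda$,
\[
 g^*L\cdot F=L\cdot F,\qquad g^*L\cdot R=L\cdot R+L\cdot F.
\]
\end{lemma}

\begin{proof}
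The curves $E_j$ are sections of $X_K\to\PP^1_K$. Give its generic fiber
the origin $E_1$, and translate by the point $E_4$. By
Lemma~\ref{lem:pencil}(2), $X_K$ is the minimal regular model of this
elliptic curve. The translation therefore extends to an automorphism
$g$ \cite[\S9.3]{Liu}. On the generic fiber, $g^*L$ is linearly
equivalent to $L+(L\cdot F)(E_1-E_4)$. Since all fibers are integral,
every vertical divisor has class in $\ZZ F$. Hence
\[
 g^*L\equiv L+(L\cdot F)(E_1-E_4)\pmod{\ZZ F}.
\]
Now use $(E_1-E_4)\cdot F=0$ and $(E_1-E_4)\cdot R=1$.
\end{proof}

The automorphism $g$ extends over a nonempty open
$S^\circ\subset S^+\setminus\{0,1\}$, and it commutes with $h$ there. Put
\[
 S_0=S^\circ\cup\{0\},\qquad S_1=S^\circ\cup\{1\},\qquad S=S_0\cup S_1,
\]
and restrict $X$ to $S$. For $n\in\ZZ$, glue $X_{S_0}$ to $X_{S_1}$ by
$g^n$ over $S^\circ$. The result is an $S$-scheme $X_n$ with isomorphisms
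\begin{equation}\label{eq:charts}
 \varphi_i\colon(X_n)_{S_i}\xrightarrow{\ \sim\ }X_{S_i}\quad(i=0,1),
 \qquad \varphi_1\varphi_0^{-1}=g^n.
\end{equation}
From now on an integer subscript on $X$ refers to this gluing; for
$n=0$ it gives $X$ itself.

Smoothness and properness are local on the base, so $X_n$ is a smooth
threefold, smooth and proper over $S$. The maps $h$ glue to a flat
genus-one fibration $h_n\colon X_n\to S\times\PP^1$. Both morphisms are
Zariski-locally projective.

Let $M$ be a divisor class on the generic surface of $X_n\to S$, possibly
after a field extension. Write $M=\varphi_0^*L_0=\varphi_1^*L_1$ with
$L_i\in\Lambda$. Then $L_0=(g^n)^*L_1$, and Lemma~\ref{lem:translation}
gives
\begin{equation}\label{eq:shift}
 L_0\cdot F=L_1\cdot F=:d,\qquad L_0\cdot R-L_1\cdot R=nd.
\end{equation}

\section{Slopes on a fixed local model}\label{sec:slopes}

In this section $O$ is a complete discrete valuation ring with
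algebraically closed residue field $\kappa$ and fraction field $K'$.
We fix a morphism $\Spec O\to S$ taking the generic point to the generic
point and the closed point to $0$ or $1$. Write
\[
 \XX=X\times_S\Spec O,\qquad \BB=\PP^1_O,\qquad h\colon\XX\to\BB.
\]
Both schemes are regular, and $\Pic(\XX)=\Lambda$. Let $\beta\in\BB$ be
the closed point supplied by Lemma~\ref{lem:pencil}(3). We write its
fiber as $R\cup R'$, using the letter $R$ also for the curve of class $R$.

\subsection{Limit curves}\label{sec:limit}

Fix a modification $\pi\colon\YY\to\XX$. It is an isomorphism outside a
closed subset of $\XX$ of codimension at least two. A line bundle $A$
on $\YY$ therefore determines a unique line bundle $L(A)\in\Lambda$ on
$\XX$ that agrees with it outside this subset. The map $A\mapsto L(A)$
is additive. The subset misses the generic fiber of $h$, so there is a
dense open $\BB^\circ\subset\BB$ over which $\pi$ is an isomorphism and
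$h$ is smooth.

Put $\Delta=\Spec\kappa[[z]]$. A \emph{test arc} is a morphism
$\gamma\colon\Delta\to\BB$ that takes the closed point to $\beta$,
induces the identity on residue fields, and takes the generic point into
$\BB^\circ$. The schemes $\XX\times_\BB\Delta$ and $\YY\times_\BB\Delta$
then have the same generic fiber, a smooth curve of genus one. Let
$\YY_\gamma$ be its closure in $\YY\times_\BB\Delta$. This is flat and
proper over $\Delta$.

\begin{definition}\label{def:limit}
A \emph{limit curve} is an irreducible component, with reduced structure,
of the closed fiber of $\YY_\gamma$ for some test arc $\gamma$.
\end{definition}

All limit curves lie in the proper $\kappa$-scheme $\YY_\beta$. If the
closed fiber of $\YY_\gamma$ has cycle $\sum_jm_j\Gamma_j$, then
constancy of degree gives
\begin{equation}\label{eq:degree}
 \sum_jm_j\,(A\cdot\Gamma_j)=L(A)\cdot F.
\end{equation}
Thus $L(A)\cdot F$ bounds the degrees of a nef bundle $A$ on limit
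curves. We next show that these degrees determine $L(A)\cdot R$. This
uses the fact that the two nodes of $R\cup R'$ are smoothed
independently.

\begin{lemma}\label{lem:arcs}
There is an integer $p\geq1$ such that, for every sufficiently large $q$,
some test arc gives the surface $\XX\times_\BB\Delta$ the formal
equations $xy=z^p$ and $xy=z^q$ at the two points of $R\cap R'$.
\end{lemma}

\begin{proof}
Let $u_1,u_2\in\widehat\OO_{\BB,\beta}$ be the parameters
\eqref{eq:node} of the two nodes. Since $\XX$ is regular, we can write
$\widehat\OO_{\BB,\beta}=\kappa[[v,u_2]]$.

We claim that $u_1(v,0)\ne0$. Otherwise both nodes persist along the
formal curve $u_2=0$. Its geometric generic fiber is then a plane cubic
with two singular points, and is not integral. But the generic point of
this formal curve maps to a generization of $\beta$ different from
$\beta$. Such a point lies in $\PP^1_{K'}$ or is the generic point of
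$\PP^1_\kappa$. In both cases the geometric fiber is integral, by
Lemma~\ref{lem:pencil}(1) and (2). This proves the claim.

Let $p$ be the order of $u_1(v,0)$. For $q>p$, consider the arc $v=z$,
$u_2=z^q$. Along it, $u_1$ has order $p$ and $u_2$ has order $q$; unit
factors can be absorbed into $x$. Any fixed nonzero series in
$\kappa[[v,u_2]]$ has the form $u_2^af(v,u_2)$ with $f(v,0)\ne0$, and
remains nonzero on the arc once $q$ exceeds the order of $f(v,0)$.
Applying this to a nonzero local function vanishing on
$\BB\setminus\BB^\circ$ shows that we have a test arc for large $q$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $A\in\Pic(\YY)$ has degree zero on every limit curve, then
$L(A)\cdot R=0$.
\end{lemma}

\begin{proof}
Put $L=L(A)$ and $a=L\cdot R$. By \eqref{eq:degree} we have
$L\cdot F=0$, so $L\cdot R'=-a$. Take a test arc $\gamma$ from
Lemma~\ref{lem:arcs}, and let $W_0$ be the minimal resolution of
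$\XX\times_\BB\Delta$. It replaces the two nodes by chains of $p-1$ and
$q-1$ rational curves. Its closed fiber is a reduced cycle of curves
$\Theta_j$, indexed by $j\in\ZZ/(p+q)$, with $\Theta_0=R$ and
$\Theta_p=R'$. The pullback of $L$ has degree $a$ on $\Theta_0$, degree
$-a$ on $\Theta_p$, and degree zero on the other components.

Choose a regular proper model $W$ over $\Delta$ dominating both $W_0$
and $\YY_\gamma$. Each component of its closed fiber maps to a limit
curve or a point, so the pullback of $A$ has degree zero on all of them.
The morphism $W\to W_0$ is a sequence of point blowups
\cite[\S9.2]{Liu}. Hence this pullback descends to a line bundle $A_0$
on $W_0$, of degree zero on every $\Theta_j$. Since $A_0$ and $L$ agree
on the generic fiber, there are integers $c_j$ with
\[
 L|_{W_0}\cong A_0\otimes\OO_{W_0}\Bigl(\sum_jc_j\Theta_j\Bigr).
\]
It follows that $L\cdot\Theta_j=c_{j-1}-2c_j+c_{j+1}$. Multiply by $j$
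and sum in $\ZZ/(p+q)$. On the right, the coefficient of $c_j$ is
$(j+1)-2j+(j-1)=0$. On the left, the sum is $-pa$. Thus $p+q$ divides
$pa$. Here $p$ and $a$ are fixed and $q$ is arbitrarily large, so $a=0$.
\end{proof}

\subsection{The bound for modifications}

\begin{proposition}\label{prop:bound}
For each modification $\YY\to\XX$ there is a constant $c$ such that
every line bundle $A$ on $\YY$ that is nef on $\YY_\kappa$ satisfies
\[
 L(A)\cdot F\geq0,\qquad |L(A)\cdot R|\leq c\,L(A)\cdot F.
\]
\end{proposition}

\begin{proof}
Choose limit curves $\Gamma_1,\ldots,\Gamma_m$ whose numerical classes
on $\YY_\beta$ span those of all limit curves. By Lemma~\ref{lem:kernel},
the homomorphism $A\mapsto L(A)\cdot R$ vanishes on the kernel of
\[
 \Pic(\YY)\longrightarrow\ZZ^m,\qquad
 A\longmapsto(A\cdot\Gamma_1,\ldots,A\cdot\Gamma_m).
\]
It therefore factors through the image and extends to a linear form on
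$\QQ^m$. In other words, there are rational numbers $\alpha_j$ such that
\[
 L(A)\cdot R=\sum_{j=1}^m\alpha_j\,(A\cdot\Gamma_j)
 \qquad\text{for all }A\in\Pic(\YY).
\]
If $A$ is nef on $\YY_\kappa$, then \eqref{eq:degree} gives
$0\leq A\cdot\Gamma_j\leq L(A)\cdot F$. Take $c=\sum_j|\alpha_j|$.
\end{proof}

\subsection{Covers of arbitrary dimension}\label{sec:covers}

Now let $\pi\colon\YY\to\XX$ be any proper morphism such that
$\YY_{K'}$ is nonempty of pure dimension $e+2$ and each of its
irreducible components dominates $\XX_{K'}$. For $A\in\Pic(\YY)$, define
$L(A)\in\Lambda$ by
\begin{equation}\label{eq:class}
 L(A)\cdot D=(A^{e+1}\cdot\pi^*D)_{\YY_{K'}}
 \qquad\text{for all }D\in\Lambda.
\end{equation}
This makes sense because $\Lambda$ is unimodular. For a modification
it is the class of Section~\ref{sec:limit}, by the projection formula.

\begin{proposition}\label{prop:covers}
The conclusion of Proposition~\ref{prop:bound} holds for every such
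$\YY\to\XX$.
\end{proposition}

\begin{proof}
The class \eqref{eq:class} is a sum of contributions from the components
of $\YY_{K'}$, with positive multiplicities. Replacing $\YY$ by the
reduced closure of each component in turn, we may assume that it is
integral. By flattening \cite[Th\'eor\`eme~5.2.2]{RG}, there is a
modification $\XX'\to\XX$ such that the closure $\YY'$ of the generic
fiber of $\pi$ in $\YY\times_\XX\XX'$ is flat over $\XX'$. The
projection $\pi'\colon\YY'\to\XX'$ is proper with fibers of dimension
$e$. These choices do not depend on $A$.

Pull $A$ back to $\YY'$. The complexes $R\pi'_*A^{\otimes j}$ are
perfect and commute with base change. As in \cite{KM}, form the line
bundle
\[
 A'=\bigotimes_{j=0}^{e+1}
 \bigl(\det R\pi'_*A^{\otimes j}\bigr)^{\otimes(-1)^{e+1-j}\binom{e+1}{j}}
\]
on $\XX'$. Let $C$ be a smooth connected proper curve over a field,
with a morphism to $\XX'$, and put $\YY'_C=\YY'\times_{\XX'}C$.
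Riemann--Roch on $C$ gives
\[
 \chi(\YY'_C,A^{\otimes j})
 =\deg_C\det R\pi'_*A^{\otimes j}
  +\chi(\OO_C)\operatorname{rank}R\pi'_*A^{\otimes j}.
\]
The rank is a polynomial in $j$ of degree at most $e$. Taking the
$(e+1)$st finite difference, we obtain
\begin{equation}\label{eq:pairing}
 \deg_CA'=(A^{e+1})_{\YY'_C}.
\end{equation}

If $A$ is nef on $\YY_\kappa$, apply \eqref{eq:pairing} to the
normalizations of curves in $\XX'_\kappa$. It shows that $A'$ is nef on
$\XX'_\kappa$. Next, let $C$ be a general member of a very ample class
$D$ on $\XX_{K'}$. It is smooth and avoids the finitely many points over
which $\XX'_{K'}\to\XX_{K'}$ is not an isomorphism. Then
$\YY'_C=\pi^{-1}(C)$, and \eqref{eq:pairing} says that
$L(A')\cdot D=L(A)\cdot D$. Very ample classes generate $\Lambda$, so
$L(A')=L(A)$. Proposition~\ref{prop:bound}, applied to $\XX'\to\XX$,
finishes the proof.
\end{proof}

\section{Nonexistence of local rules}\label{sec:rules}

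We combine the two local bounds with the shift \eqref{eq:shift}. To
treat all the theorems at once, we allow a larger base and an \'etale
base change.

Let $T$ be a variety and $\psi\colon T\to S$ a smooth surjective
morphism whose fibers over $0$ and $1$ are irreducible. Write $\xi_0$
and $\xi_1$ for their generic points, and put $T_i=\psi^{-1}(S_i)$.

\begin{proposition}\label{prop:finite}
Fix varieties $Y_i$ and proper surjective morphisms
$Y_i\to X\times_ST_i$, for $i=0,1$. There are only finitely many integers
$n$ for which the following data exist:
\begin{enumerate}
\item a variety $Z$ with a proper surjective morphism
$\pi\colon Z\to X_n\times_ST$, and isomorphisms $Z_{T_i}\cong Y_i$ lying
over the isomorphisms $\varphi_i$ of \eqref{eq:charts};
\item an \'etale morphism $T'\to T$ from a variety, with $\xi_0$ and
$\xi_1$ in its image;
\item a $T'$-morphism from $Z_{T'}$ to a projective $T'$-scheme that is
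quasi-finite on a dense open subset of $Z_{T'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i=0,1$, choose a complete discrete valuation ring $O_i$ with
algebraically closed residue field that dominates $\OO_{T,\xi_i}$. Let
$K_i$ be its fraction field. The morphism
\[
 \YY_i=Y_i\times_{T_i}\Spec O_i\longrightarrow X\times_S\Spec O_i
\]
satisfies the hypotheses of Section~\ref{sec:covers}. Indeed,
$(\YY_i)_{K_i}$ is obtained from a variety over $k(T)$ by field
extension, so it has pure dimension. Its generic points lie over the
generic point of $Y_i$, where $Y_i\to X\times_ST_i$ is flat, so its
components dominate $X_{K_i}$. Let $c_i$ be the constant given by
Proposition~\ref{prop:covers}. It is independent of $n$, $Z$ and $T'$.

Suppose that the data exist for some $n$. Let $A$ be the pullback to
$Z_{T'}$ of a relatively ample bundle under the morphism in (3). It is
nef on every geometric fiber over $T'$. Let $Z'$ be the generic fiber
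of $Z_{T'}\to T'$, of pure dimension $e+2$. As in \eqref{eq:class}, there
is a unique divisor class $M$ on $X_n\times_S\Spec k(T')$ such that
\[
 M\cdot D=(A^{e+1}\cdot\pi^*D)_{Z'}
\]
for every divisor class $D$ on that surface. Write
$M=\varphi_i^*L_i$, and put $d=L_0\cdot F=L_1\cdot F$.

The integer $d$ is positive. To see this, choose a fiber of
$Z'\to\PP^1_{k(T')}$, over a rational point, that meets the open in (3).
Then $d$ is the top self-intersection of $A$ on this fiber. Each
component contributes a nonnegative number, and a component meeting that
open contributes a positive one.

By (2) and Hensel's lemma, $\Spec O_i\to T$ lifts to $T'$. The lift
takes the generic point to the generic point. Using it and (1), pull
$A$ back to a line bundle $A_i$ on $\YY_i$. This bundle is nef on the
closed fiber. Also $L(A_i)=L_i$, because the extension
$k(T')\subset K_i$ preserves intersection numbers. Hence
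$|L_i\cdot R|\leq c_id$. By \eqref{eq:shift},
\[
 |n|\,d=|L_0\cdot R-L_1\cdot R|\leq(c_0+c_1)\,d,
\]
and so $|n|\leq c_0+c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} and of nonexistence in
Theorem~\ref{thm:main}]
First let $b\geq1$ and $r\geq2$. Put $T=S\times\Aff^{b-1}$ and consider
\[
 f_n\colon(X_n\times_ST)\times\PP^{r-2}\longrightarrow T.
\]
Suppose that a local projective rule is defined on all the $f_n$.
Projection gives dominant rational maps
$P(f_n)\dashrightarrow X_n\times_ST$. Let $Z_n$ be the closure of the
graph, taken over $T$. It is a variety, proper and surjective over
$X_n\times_ST$, with a birational morphism to $P(f_n)$.

The isomorphism $\varphi_i$ identifies $f_n$ with $f_0$ over $T_i$.
By locality it lifts to the models $P(f_n)$ and $P(f_0)$, and hence
to the graphs. Thus $(Z_n)_{T_i}\cong(Z_0)_{T_i}$ over $\varphi_i$.
With $Y_i=(Z_0)_{T_i}$ and $T'=T$, the data of
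Proposition~\ref{prop:finite} exist for every $n$, a contradiction.
The case $b=1$, $r=2$ proves Theorem~\ref{thm:smooth}(1).

For $b\geq2$ and $r=1$, put $T=S\times\Aff^{b-2}$ and use instead the
genus-one fibrations $X_n\times_ST\to T\times\PP^1$ induced by $h_n$.
The $\varphi_i$ identify them over the opens $T_i\times\PP^1$, and a
model projective over $T\times\PP^1$ is projective over $T$. The same
argument applies. The case $b=2$ proves Theorem~\ref{thm:smooth}(2).
\end{proof}

For Theorem~\ref{thm:etale}, we arrange that both local pieces meet
every neighborhood of a single point.

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
Let
\[
 T=\{(x_1,\ldots,x_b)\in\Aff^b:\ x_1\ne0,\ x_2/x_1\in S\},
 \qquad \psi=x_2/x_1.
\]
The points $\xi_0$ and $\xi_1$ are the generic points of the hyperplanes
$x_2=0$ and $x_2=x_1$, both of which contain the origin. By Nagata
compactification, $(X_n\times_ST)\times\PP^{r-2}\to T$ extends to a
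proper surjective morphism of varieties $\bar f_n$ with base $\Aff^b$.
Its restriction over $T$ is the original morphism, since that morphism
is proper.

Apply a local rule to the $\bar f_n$, and form the graphs $Z_n$ over $T$
as above. Locality again identifies $(Z_n)_{T_i}$ with $(Z_0)_{T_i}$.
Suppose that $P(\bar f_n)$ is projective over an \'etale neighborhood
$U\to\Aff^b$ of the origin. We may take $U$ affine and connected, hence
a variety. Its image is open and contains the origin, so it contains
$\xi_0$ and $\xi_1$. Therefore $T'=U\times_{\Aff^b}T$ and $Z_n$ give the
data of Proposition~\ref{prop:finite}. This is possible for only
finitely many $n$.
\end{proof}

\begin{remark}\label{rem:individual}
Each $X_n$ has a modification projective over $S$, by the ordinary Chow
lemma. Proposition~\ref{prop:finite} says that one pair of local
modifications can serve for only finitely many $n$. So a Chow
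modification near the fiber over $0$, or near the fiber over $1$, must
depend on how the family is glued elsewhere.
\end{remark}

\section{The remaining dimensions}\label{sec:positive}

We use two earlier results. By \cite[Theorem~1.1]{Bakhtary}, a normal
proper variety over a field has a projective modification that is natural
under isomorphisms. By \cite{Rydh}, a proper morphism of noetherian
schemes can be flattened by blowups of the target outside its flat locus,
in such a way that the resulting modification commutes with smooth base
change.

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
For $b=0$, locality means that isomorphisms lift. Apply the first result
to the normalization of $X$.

For $r=0$, let $X\to X'\to S$ be the Stein factorization. The first map
is a modification and the second is finite. Let $P(f)\to X'$ be the
functorial flattening of $X\to X'$. The strict transform of $X$ is proper,
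flat and birational over $P(f)$, hence isomorphic to it. Thus $P(f)$ is a
modification of $X$, and it is projective over $S$. Both steps commute
with isomorphisms and with restriction to open subsets of $S$.

For $b=r=1$, take the minimal resolution of the normalization of $X$.
This is local. A smooth surface is quasi-projective, so the result is
projective over $S$.
\end{proof}

When the base is a point, there remains base change by field extensions.
In characteristic zero, compatibility with these follows formally from
semilinear naturality, although the tower obtained may differ from the
one computed directly over the given field.

\begin{proposition}\label{prop:fields}
To every smooth proper geometrically integral variety over a field of
characteristic zero one can assign a tower of blowups in smooth centers,
ending in a projective variety, compatibly with isomorphisms and with
all field extensions.
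\end{proposition}

\begin{proof}
By \cite[Theorem~1.2]{Bakhtary}, smooth proper complex varieties have
such towers, natural under isomorphisms that lie over arbitrary
automorphisms of $\CC$. Discard the divisorial components of the centers,
so that each center is determined by the morphism it defines.

Given a variety $Y$ over a field $k'$, choose a model $Y_0$ over a
finitely generated subfield $k_0\subset k'$, and embed $k_0$ in $\CC$.
The group $\Aut(\CC/k_0)$ acts on the tower of $(Y_0)_\CC$ and has fixed
field $k_0$. Hence the centers descend, one after another, to $k_0$.
Smoothness and projectivity descend as well. Extend the resulting tower
to $k'$.

Any two embeddings of $k_0$ differ by an automorphism of $\CC$, so they
give the same descended tower. Enlarging $k_0$ does not change the
result, since embeddings extend. Two models of $Y$ become identified
over a larger finitely generated subfield, and any given isomorphism of
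varieties is defined over such a subfield. This proves independence of
the choices and naturality. Finally, $Y_0$ is also a model of every base
extension of $Y$.
\end{proof}

We do not determine all pairs $(b,r)$ for which a local rule with
\'etale-locally projective models exists. The cases $b=1$, $r\geq2$ and
$b\geq2$, $r=1$ of that weaker problem are left open.

\section{Minimal models}\label{sec:minimal}

We work over $\CC$. The example will contain a surface that every
minimal model contracts, but on which the automorphism acts too
hyperbolically for any contraction to be equivariant.

\subsection{A quotient threefold}

Let $J=(\CC/\ZZ[i])^2$, with coordinates $z_1,z_2$, and let $C$ be the
smooth projective curve $y^4=x^4-1$. The automorphism
\[
 \zeta\colon(a,x,y)\longmapsto(ia,x,iy)
\]
of $J\times C$ has order four. Let $o_1,\ldots,o_4\in C$ be the points
where $y=0$; there $y$ is a local coordinate. The points with nontrivial
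stabilizer form the finite set $J[2]\times\{o_1,\ldots,o_4\}$, and each
stabilizer acts on the tangent space by scalars. After blowing up these
points, the stabilizers act by reflections in the exceptional planes.
The quotient $V$ of this blowup is therefore a smooth projective
threefold. The function $x$ defines a morphism $V\to\PP^1$ with general
fiber $J$.

The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$
defines an automorphism $\phi_J$ of $J$, with eigenvalues
$\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. The product of $\phi_J$
with the identity of $C$ commutes with $\zeta$ and induces an
automorphism $\phi$ of $V$. It has positive entropy, since it restricts
to $\phi_J$ on a general fiber.

The form
\[
 \Omega=dz_1\wedge dz_2\wedge\frac{dx}{y^2}
\]
is $\zeta$-invariant and has divisor $\sum_jJ\times\{o_j\}$. It vanishes
to order three on each exceptional plane. Its descent to $V$ thus has
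order $0$ on the image of a plane with stabilizer of order four, and
order $1$ on the image of a plane with stabilizer of order two. It has
order $1$ on the image $D_j$ of the strict transform of
$J\times\{o_j\}$.

Consequently $K_V=\divi_V(\Omega)$ is effective and lies in four fibers.
In each of them it omits a component, namely the plane coming from
$(0,o_j)$. A rational function with poles only along $K_V$ is constant
on the general fibers, hence comes from $\PP^1$, and is then constant.
So $\kappa(V)=0$.

\begin{lemma}\label{lem:contracted}
Let $M$ be a normal proper variety birational to $V$, with canonical
singularities and $K_M$ nef. Then the center of the valuation
$\ord_{D_1}$ on $M$ has dimension at most one.
\end{lemma}

\begin{proof}
Choose a smooth projective $W$ with birational morphisms
$p\colon W\to V$ and $q\colon W\to M$. The divisor
$K_M=\divi_M(\Omega)=q_*\divi_W(\Omega)$ is effective, so $N=q^*K_M$ is
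an effective nef $\QQ$-divisor. Since $M$ is canonical,
$N\leq\divi_W(\Omega)$, and hence $p_*N\leq K_V$. The negativity lemma
\cite[Lemma~3.39]{KollarMori} gives
\[
 N\leq p^*p_*N\leq p^*K_V.
\]
Thus $N$ lies in fibers of $W\to\PP^1$ and omits a component of each.
Let $\Sigma\subset W$ be a general very ample surface. The morphism
$\Sigma\to\PP^1$ has connected fibers. If $N\ne0$, Zariski's lemma gives
$(N|_\Sigma)^2<0$, contrary to nefness. So $\divi_M(\Omega)=0$. As
$\Omega$ vanishes along $D_1$, this divisor does not appear on $M$.
\end{proof}

\subsection{No equivariant contraction}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Suppose that $\phi^m$ induces an automorphism of $M$. The valuation
$v=\ord_{D_1}$ is invariant, and its residue field $\CC(D_1)$ is
equivariantly a subfield of $\CC(J)$. Its center $Z\subset M$ is
invariant, and is a curve or a point by Lemma~\ref{lem:contracted}.
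In each case we find a nonzero effective divisor on $J$ whose numerical
class is fixed by $\phi_J^m$.

If $Z$ is a curve, the inclusion $\CC(Z)\subset\CC(J)$ gives an
equivariant dominant rational map from $J$ to the normalization of $Z$.
An automorphism of a curve preserves the numerical class of a point, so
the pullback of a general point is such a divisor.

If $Z$ is a point, choose a nonconstant element of $\CC(D_1)$. It is the
residue of a quotient $f/f'$ with $f,f'\in\OO_{M,Z}$ and
$v(f)=v(f')=a$. The vector space
\[
 \{u\in\OO_{M,Z}:v(u)\geq a\}\big/\{u\in\OO_{M,Z}:v(u)>a\}
\]
is finite-dimensional, because the denominator contains a power of the
maximal ideal. The automorphism acts on it linearly. The ratios of the
members of a basis lie in $\CC(D_1)$ and define a nonconstant rational
map from $J$ to a projective space. This map intertwines $\phi_J^m$ with
a projective linear transformation. The pullback of a general hyperplane
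is the required divisor.

The numerical class of a nonzero effective divisor on $J$ is a nonzero
positive semidefinite Hermitian form on $\CC^2$. A form invariant under
$\phi_J^m$ has value zero on both eigenvectors, since the eigenvalues
$\lambda^{\pm m}$ do not have modulus one. If it is also semidefinite,
it is zero. This contradiction proves the theorem.
\end{proof}

\end{document}
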